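\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\V}{\mathbf{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Proof}{\noindent\textsc{Proof}\quad}
\newcommand{\QED}{\hfill$\blacksquare$\par\medskip}

\begin{document}

\title{A short proof that meager filters are null\\ in Cohen extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bartoszy\'nski, Goldstern,
Judah and Shelah that, consistently, every filter with the Baire
property is Lebesgue measurable. A pigeonhole argument replaces the
analysis of isomorphic names, and no assumption on the ground model
is needed.
\end{abstract}

The purpose of this note is to simplify the proof of a known asymmetry
between measure and category.

We regard subsets of $\omega$ as points of the group $2^\omega$, with
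addition modulo~2 and the product measure $\mu$. Talagrand [T] proved
in ZFC that some null filter lacks the Baire property. Bartoszy\'nski,
Goldstern, Judah and Shelah [BGJS] showed that ZFC does not provide a
meager nonmeasurable filter. They deduced this from the following.

\begin{theorem}\label{old}
If $\omega_2$ Cohen reals are added to a model of GCH, then in the
extension the sum of any two non-null subsets of $2^\omega$ is nonmeager.
\end{theorem}

Their proof, which follows notes of Burke, represents names for reals
by continuous functions on dense $G_\delta$ sets and counts their
isomorphism types using CH. A closure argument then gives an
intermediate model over which each relevant name has an isomorphic
copy with disjoint support.

Theorem \ref{old} also follows from a theorem of Friedman and Shelah
on rectangles in the Cohen model (see [Bu], [M], [Po]). Pawlikowski
[P2] derived a related statement about rectangles from a mapping
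property of that model. Ros\l anowski and Shelah [RS] obtained another
model in which all meager subgroups, and hence all meager filters, are
null. They use a product of Silver-like forcings, fusion, finite
counting estimates and a $\Delta$-system argument under CH. (We know
Burke's unpublished notes only through these accounts, and [P2] only
through its abstract.)

The proof below uses no cardinal arithmetic, continuous reading of
names, $\Delta$-systems or elementary submodels, and it never compares
two names. We keep two ingredients from [BGJS]. One is the standard
fact that a Cohen real gives a null set covering all old closed null
sets. The simplification comes from using this fact twice, at the
beginning of the proof as well as at the end. The other is the
classical theorem of Steinhaus.

\begin{theorem}\label{steinhaus}
If $K,C\subseteq 2^\omega$ are closed sets of positive measure, then
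$K+C$ has nonempty interior.
\end{theorem}

The remaining devices also have precedents. Points of a non-null set
are chosen outside generic null sets in [RS]. Capturing $\aleph_1$
reals in an intermediate model and then treating uncountably many of
them at once is familiar from the work of Carlson [C] and Pawlikowski
[P1] on the dual Borel conjecture.

\section{Meager filters after adding Cohen reals}

Let $\V$ be any model of ZFC, let $\kappa\geq\omega_2$ be a cardinal,
and let $\V[G]$ be an extension of $\V$ by $\kappa$ Cohen reals.

\begin{theorem}\label{main}
In $\V[G]$ all filters on $\omega$ with the Baire property are
measurable. In particular this statement is consistent with ZFC.
\end{theorem}

As in [BGJS], we obtain this from a theorem about sums.

\begin{theorem}\label{sums}
In $\V[G]$, if $A,B\subseteq 2^\omega$ and $A+B$ is meager, then $A$ or
$B$ is null.
\end{theorem}

\Proof
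We first fix notation. For $I\subseteq\kappa$ in $\V$, let $P_I$ be the
set of finite partial functions from $I\times\omega$ to $\omega$. We
take $G$ to be $P_\kappa$-generic, and write
$c_\alpha(n)=(\bigcup G)(\alpha,n)$ and $\V_I=\V[G\cap P_I]$. We use two
textbook facts [Ku, Chapters VII and VIII].
\begin{enumerate}
\item By the countable chain condition, cardinals are preserved, every
real lies in some $\V_I$ with $I$ countable, and every
$\omega_1$-sequence of reals lies in some $\V_I$ with $|I|\leq\aleph_1$.
\item If $I\cap J=\emptyset$, then $G\cap P_I$ is $P_I$-generic over
$\V_J$, and $\V_{I\cup J}=\V_J[G\cap P_I]$.
\end{enumerate}

We work in $\V[G]$. For $s\in2^{<\omega}$ put
$[s]=\{x\in 2^\omega:s\subseteq x\}$. A \emph{code} for a closed set $F$
is any $T\subseteq2^{<\omega}$ with
$2^\omega\setminus F=\bigcup_{s\in T}[s]$. Fix in $\V$, for each $n$, a
list $\langle U^n_k:k\in\omega\rangle$ of all clopen sets of measure at
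most $2^{-n}$. For $\alpha<\kappa$ the set
$$N_\alpha=\bigcap_{m\in\omega}\ \bigcup_{n\geq m}U^n_{c_\alpha(n)}$$
is null, because $\sum_n 2^{-n}$ converges.

\begin{lemma}\label{cover}
If $\alpha\in\kappa\setminus I$, then $N_\alpha$ contains every closed
null set $K$ which has a code in $\V_I$.
\end{lemma}

\Proof
The code presents $K$ as a decreasing intersection of clopen sets, and
their measures tend to $0$. So there is $f\in\omega^\omega\cap\V_I$ with
$K\subseteq U^n_{f(n)}$ for all $n$. Since $c_\alpha$ is a Cohen real
over $\V_I$, it agrees with $f$ infinitely often.
\QED

Suppose that $A$ is not null and that $A+B\subseteq\bigcup_nF_n$, where
each $F_n$ is closed and nowhere dense. Choose
$$a_\alpha\in A\setminus N_\alpha\qquad(\alpha<\omega_1).$$
Fix $J$ of size at most $\aleph_1$ such that $\V_J$ contains
$\langle a_\alpha:\alpha<\omega_1\rangle$ and a sequence
$\langle T_n:n\in\omega\rangle$ of codes for the sets $F_n$.

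\begin{lemma}\label{point}
Every $b\in B$ belongs to a closed null set with a code in $\V_J$.
\end{lemma}

\Proof
Take a countable $I$ disjoint from $J$ with $b\in\V_{I\cup J}$, and let
$\dot b\in\V_J$ be a $P_I$-name for $b$. For each $\alpha<\omega_1$ there
is $n$ with $a_\alpha+b\in F_n$. This says only that no initial segment
of $a_\alpha+b$ is in $T_n$, so it holds in $\V_{I\cup J}$ and is forced
over $\V_J$ by some $p\in G\cap P_I$. There are countably many pairs
$(p,n)$. Hence for some $p\in G\cap P_I$ and some $n$ the set
$$S=\{\alpha<\omega_1: p\Vdash a_\alpha+\dot b\in F_n\}$$
is uncountable. By the definability of forcing, $S\in\V_J$. Put
$$K=\overline{\{a_\alpha:\alpha\in S\}}\qquad\text{and}\qquad
C=\bigcap_{\alpha\in S}(F_n+a_\alpha).$$
The closed set $C$ contains $b$, because $p\in G$, and it has the code
$$\{s+(a_\alpha{\restriction}|s|): s\in T_n,\ \alpha\in S\}\in\V_J .$$

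The set $K$ has positive measure. Indeed, it has a code in $\V_{I'}$ for
some countable $I'$. If it were null, Lemma \ref{cover} would give
$a_\alpha\in K\subseteq N_\alpha$ for $\alpha\in S\setminus I'$, contrary
to the choice of $a_\alpha$.

Finally, $a_\alpha+C\subseteq F_n$ for all $\alpha\in S$, and $F_n$ is
closed, so $K+C\subseteq F_n$. Since $F_n$ has empty interior, $C$ is
null by Theorem \ref{steinhaus}.
\QED

As $\kappa\geq\omega_2$, there is $\beta\in\kappa\setminus J$. The two
lemmas give $B\subseteq N_\beta$, which proves Theorem \ref{sums}.
\QED

\noindent\textsc{Proof of Theorem \ref{main}}\quad
Let $\F$ be a filter with the Baire property. Its dual ideal
$H=\{\omega\setminus X:X\in\F\}$ is a translate of $\F$. It is also a
subgroup of $2^\omega$, being closed under symmetric differences. If $H$
is meager, then so is $H+H=H$, and $H$ is null by Theorem \ref{sums}.
Otherwise $H$ is open, since by Pettis' theorem [Ke, 9.9] a nonmeager
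subgroup with the Baire property is open. In both cases $H$ is
measurable, and therefore so is $\F$.
\QED

The bound $\omega_2$ cannot be lowered. Adding $\omega_1$ Cohen reals
preserves CH, and under CH there is a meager nonmeasurable filter [T].

\section{Rectangles with non-null sides}

The same argument proves the theorem of Friedman and Shelah mentioned
above, again over an arbitrary ground model.

\begin{theorem}
In $\V[G]$, suppose that $A,B\subseteq2^\omega$ are not null and that
$A\times B\subseteq\bigcup_nF_n$, where the sets
$F_n\subseteq2^\omega\times2^\omega$ are closed. Then some $F_n$ contains
a product of two closed sets of positive measure.
\end{theorem}

\Proof
Suppose not. Code $F_n$ by
$T_n=\{(s,t):([s]\times[t])\cap F_n=\emptyset\}$, and choose the points
$a_\alpha$ and the set $J$ as before. Given $b\in B$, the pigeonhole
argument of Lemma \ref{point} yields $n$ and an uncountable
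$S\subseteq\omega_1$ in $\V_J$ with $(a_\alpha,b)\in F_n$ for all
$\alpha\in S$. Then $b$ belongs to the closed set
$$C=\{y:(a_\alpha,y)\in F_n\text{ for all }\alpha\in S\},$$
which is coded in $\V_J$ by
$\{t:\exists\alpha\in S\ \exists m\ (a_\alpha{\restriction}m,t)\in T_n\}$.
As before, $K=\overline{\{a_\alpha:\alpha\in S\}}$ has positive measure.
Since $K\times C\subseteq F_n$, our assumption makes $C$ null. By Lemma
\ref{cover}, $B\subseteq N_\beta$ for any $\beta\in\kappa\setminus J$, a
contradiction.
\QED

\end{document}
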